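\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}

\newcommand{\s}{{\sf S}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[2-parts spin representations and tilting modules]{Decomposition numbers of 2-parts spin representations in characteristic 2 via tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morotti's formulas for the 2-modular decomposition numbers of spin representations of symmetric groups labeled by partitions with at most 2 parts, by specialising characters of tilting modules of $\GL_4$. The proof also shows that her upper bounds are always attained, which leaves only the column of the basic spin module undetermined.
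\end{abstract}

\maketitle

\section{Introduction}

Let $\widetilde{\s}_n$ be a double cover of the symmetric group $\s_n$. Its spin representations are the irreducible complex representations which do not factor through $\s_n$. A partition $\la$ of $n$ into distinct parts labels either one of them, $S(\la,0)$, or two, $S(\la,\pm)$. We write $S(\la,\eps)$ in both cases. After reduction modulo 2 the composition factors of $S(\la,\eps)$ are among the irreducible $\s_n$-modules $D^\mu$, where $\mu$ again has distinct parts.

The multiplicities $[S(\la,\eps):D^\mu]$ are known only in special cases. Wales \cite{Wales} treated the basic and second basic spin representations. Benson \cite{ben} and Bessenrodt and Olsson \cite{bo} found a leading composition factor for each $\la$. Fayers \cite{f1,f2} studied RoCK blocks, and Morotti \cite{m2} proved row and column removal theorems.

For $\la$ with at most 2 parts, Morotti \cite{m1} determined the possible composition factors and most of their multiplicities. In one family of columns she obtained upper bounds, together with sufficient conditions for equality. In this paper we give a simpler proof of all four of her theorems, and we show that equality always holds.

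The double $\dbl(\la)$ is obtained by replacing each part $u$ of $\la$ by the two integers $\lfloor u/2\rfloor+1$ and $\lceil u/2\rceil-1$. Throughout, $n\geq 1$ and $0\leq a<n/2$.

\begin{theor}\label{tA}
If $D^\mu$ is a composition factor of $S((n-a,a),\eps)$ and $\mu$ has more than 2 parts, then $\mu=\dbl(n-b,b)$ for some $1\leq b<n/2$.
\end{theor}

The multiplicities are expressed through binary expansions. In the next two definitions $\ell=2^{j_1}+\ldots+2^{j_r}$ with $r\geq 1$ and $j_1>\ldots>j_r\geq 0$.

\begin{defi}
Set $d_\ell:=j_1+r-3$.
\end{defi}

\begin{defi}
For $m\in\mathbb{Z}$ set $g_{\ell,m}:=1$ if $m$ is the sum of a possibly empty subset of $\{2^{j_2},\ldots,2^{j_r}\}$, and $g_{\ell,m}:=0$ otherwise.
\end{defi}

\begin{theor}\label{tB}
Let $0\leq b\leq(n-3)/2$. The multiplicity $[S((n-a,a),\eps):D^{(n-b,b)}]$ is $2^{d_{n-2b+1}}$ in the following cases and $0$ in all others:
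\begin{itemize}
\item $n-2a=1$ and $n+4b\equiv 1$ or $3\pmod 8$,
\item $n-2a=2$,
\item $n-2a=3$ and $n+4b\equiv 5$ or $7\pmod 8$,
\item $n-2a=4$ and $n+4b\equiv 0\pmod 8$.
\end{itemize}
\end{theor}

The seven cases of \cite[Theorem 1.4]{m1} are obtained from these by separating even and odd $b$.

\begin{theor}\label{tC}
Let $1\leq b<n/2$ be such that $\dbl(n-b,b)$ is a partition into distinct parts, and put $k:=n-2b$. Then $[S((n-a,a),\eps):D^{\dbl(n-b,b)}]$ equals
\begin{itemize}
\item $g_{k,a-b}$ if $b$ is odd and $n\equiv 2$ or $3\pmod 4$, or $b$ is even and $n\equiv 1\pmod 4$,
\item $2g_{k,a-b}$ if $b$ is even and $n\equiv 2\pmod 4$,
\item $g_{k,a-b}-g_{k-2,a-b-1}$ if $b$ is odd and $n\equiv 1\pmod 4$, or $b$ is even and $n\equiv 3\pmod 4$,
\item $g_{k,a-b}+2g_{k-2,a-b-1}$ if $b$ is odd and $n\equiv 0\pmod 4$.
\end{itemize}
\end{theor}

\begin{theor}\label{tD}
Let $n\equiv 0\pmod 4$ and let $b$ be even with $2\leq b\leq(n-6)/2$. Then
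\[[S((n-a,a),\eps):D^{\dbl(n-b,b)}]=2g_{n-2b-3,a-b}+2g_{n-2b-3,a-b-3}.\]
In particular this multiplicity is $0$ if $a-b\equiv 2\pmod 4$.
\end{theor}

Theorems \ref{tA} and \ref{tC} are \cite[Theorems 1.1 and 1.5]{m1}. Theorem \ref{tD} strengthens \cite[Theorem 1.6]{m1}, where the right-hand side is the upper bound mentioned above. As in \cite{m1}, the column of the basic spin module $D^{\dbl(n)}$ is not determined.

The proof in \cite{m1} follows projective modules through a long case analysis. It relies on modular branching rules, including those of \cite{sh}, on a tensor product theorem from \cite{gj} and on the decomposition matrices for $n\leq 13$. We use none of these. Let $\zeta$ be the eighth root of unity $(1+\sqrt{-1})/\sqrt2$. We show that the column of $D^\mu$ is obtained by evaluating the character of the tilting module $T(\mu)$ of $\GL_4$ at
\[(\zeta q,\ \zeta^{-1}q,\ \zeta q^{-1},\ \zeta^{-1}q^{-1}).\]
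If $\mu$ has 3 or 4 parts, the tensor product theorems of Donkin and Steinberg turn this value into an explicit product. This gives Theorems \ref{tA}, \ref{tC} and \ref{tD} in one computation. For Theorem \ref{tB} we bound the degree in $q$ and then put $q=\zeta$.

Several ingredients have precedents. Fayers \cite[Section 5]{f1} already relates spin decomposition numbers in RoCK blocks to those of Schur algebras. The substitution above reflects the description of basic spin modules by 2-parts permutation modules in \cite[Section 4]{m2}, and by an object of dimension $\sqrt2=\zeta+\zeta^{-1}$ in the category $\mathrm{Ver}_4$ in \cite[Theorem 5.4.2]{co}. The hypothesis of Donkin's theorem is known to hold for $\SL_4$ by \cite{bnps}. We verify it by a dimension count, which also supplies the characters we need; these are Steinberg quotients in the sense of \cite{so}. The induction of projective modules in Section \ref{s5} is a much reduced form of that in \cite[Section 4]{m1}.

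Section \ref{s2} fixes notation and collects the facts we need on spin characters. Section \ref{s3} contains three lemmas on tilting modules. We prove Theorems \ref{tA}, \ref{tC} and \ref{tD} in Section \ref{s4} and Theorem \ref{tB} in Section \ref{s5}. Two columns are worked out in Appendix \ref{app}.

\section{Notation and basic results}\label{s2}

We write $\Par(n)$ for the partitions of $n$ and $\Par_2(n)$ for those with distinct parts. A partition $\la$ has $h(\la)$ parts, conjugate $\la'$ and Specht module $S^\la$. The symmetric functions $s_\la$, $m_\la$, $e_j$, $p_\rho$ and Schur's $P$-functions $P_\la$ are as in \cite{mac}.

For an indeterminate $q$ put $\br{j}:=q^j-q^{-j}$ and $c_j:=q^j+q^{-j}$. The degree of a Laurent polynomial is the largest exponent occurring in it. By the definition of $P_\la$ in \cite[III.2]{mac},
\begin{equation}\label{eP}
P_{(n-a,a)}(q,q^{-1})=c_1\frac{\br{n-2a}}{\br{1}},\qquad P_\la(q,q^{-1})=0\ \text{ if }h(\la)\geq 3.
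\end{equation}
For $\ell=2^{j_1}+\ldots+2^{j_r}$ as in the introduction let
\begin{equation}\label{eg}
\ga_\ell:=\br{2^{j_1}}\,c_{2^{j_2}}\cdots c_{2^{j_r}}=\sum_m g_{\ell,m}\br{\ell-2m}.
\end{equation}
Then $\ga_\ell$ has leading term $q^\ell$, and $\ell-2m>0$ whenever $g_{\ell,m}\neq 0$. The product form shows that, for every $r\geq 1$,
\begin{equation}\label{eg2}
\ga_{4r}(q)=\ga_r(q^4),\quad \ga_{4r+1}=c_1\ga_{4r},\quad \ga_{4r+2}=c_2\ga_{4r},\quad \ga_{4r+3}=c_1c_2\ga_{4r}.
\end{equation}

Let $\la\in\Par_2(n)$ and let $\rho\in\Par(n)$ have odd parts. A permutation of cycle type $\rho$ has a unique lift of odd order to $\widetilde{\s}_n$. We denote by $\psi^\la(\rho)$ the value of the character of $S(\la,\eps)$ on this lift. Let $o(\la)\in\{0,1\}$ be the parity of $n-h(\la)$. The first lemma is Schur's character formula with the sign made explicit.

\begin{lemma}\label{lSchur}
If $\rho\in\Par(n)$ has odd parts, then
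\[\prod_{j=1}^{h(\rho)}(\zeta^{\rho_j}+\zeta^{-\rho_j})\cdot p_\rho=\sum_{\la\in\Par_2(n)}2^{(h(\la)+o(\la))/2}\,\psi^\la(\rho)P_\la.\]
\end{lemma}

\begin{proof}
By Schur's formula \cite[Theorem 7.1]{s} the right-hand side is $\pm 2^{h(\rho)/2}p_\rho$. The coefficient of $P_{(n)}$ in $p_\rho$ is 1, so the sign is that of $\psi^{(n)}(\rho)$. For odd $r$ we have $\zeta^r+\zeta^{-r}=(-1)^{\lfloor(r+1)/4\rfloor}\sqrt2$, so it remains to compare signs.

On elements of odd order, $\psi^{(n)}$ is a positive multiple of the character of the spin module of $\mathrm{Spin}_n$. Hence $\psi^{(n)}(\rho)$ is a positive multiple of $\prod(\xi+\xi^{-1})$, where $\xi^{\pm2}$ runs through the pairs of non-real eigenvalues of the permutation matrix and each $\xi$ is chosen of odd order. An $r$-cycle contributes $\prod_{0<j<r/2}2\cos(2\pi j/r)$, and exactly $\lfloor(r+1)/4\rfloor$ of these factors are negative.
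\end{proof}

We also need two consequences of the classification of blocks.

\begin{lemma}\label{lblock}
Assume that $[S((n-a,a),\eps):D^{(n-b,b)}]>0$. If $n$ is odd, then $n-2a\equiv\pm(n+4b-2)\pmod 8$. If $n\equiv 2\pmod 4$, then $n-2a\neq 4$.
\end{lemma}

\begin{proof}
Colour the nodes of a Young diagram like a chessboard, with $(1,1)$ black. The excess of black over white nodes depends only on the 2-core, and so only on the 2-block. For $(n-b,b)$ it is $0$ if $n$ is even and $(-1)^b$ if $n$ is odd.

By \cite[Theorem 4.1]{bo}, $S(\la,\eps)$ lies in the block of the Specht module whose label is obtained by replacing each part $u$ of $\la$ by $\lceil u/2\rceil,\lfloor u/2\rfloor$. These two rows contribute $0$ to the excess if $u$ is even and $(-1)^{(u-1)/2}$ if $u$ is odd.

So for odd $n$ the odd one of the two numbers $(n\pm(n-2a))/2$ is congruent to $2b+1$ modulo 4, which is the first claim. If $n\equiv 2\pmod 4$ and $n-2a=4$, then both parts are odd and congruent modulo 4, and the excess is $\pm2$ instead of $0$.
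\end{proof}

\section{Projective and tilting modules}\label{s3}

We work over an algebraically closed field of characteristic 2. As in \cite{jan}, $L(\mu)$, $\nabla(\mu)$ and $T(\mu)$ are the simple, induced and indecomposable tilting modules of highest weight $\mu$. For $\mu\in\Par(n)$ define the symmetric function
\[t_\mu:=\sum_{\la\in\Par(n)}[\nabla(\la'):L(\mu')]\,s_\la,\]
the multiplicities being taken for any general linear group of degree at least $n$. We use three standard facts.
\begin{itemize}
\item[(T1)] If $h(\mu)\leq N$, then $t_\mu(x_1,\ldots,x_N)$ is the character of the $\GL_N$-module $T(\mu)$. Otherwise it is zero. See \cite{d1} and \cite[Section 4.2]{d2}.
\item[(T2)] If $\mu\in\Par_2(n)$, then $t_\mu=\sum_\la[S^\la:D^\mu]s_\la$, see \cite[Section 6.6]{gr}. Thus $t_\mu$ is the Frobenius characteristic of the projective cover of the $\s_n$-module $D^\mu$.
\item[(T3)] If $h(\mu)\leq 2$, then $t_\mu(q,q^{-1})=\ga_{\mu_1-\mu_2+1}/\br{1}$. For $\mu_1=\mu_2$ both sides are 1. Otherwise this is James' formula $[S^{(n-a,a)}:D^{(n-b,b)}]=g_{n-2b+1,a-b}$, see \cite[Theorem 24.15]{james}.
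\end{itemize}

For a symmetric function $f$ let
\[\pi(f):=f(\zeta q,\zeta^{-1}q,\zeta q^{-1},\zeta^{-1}q^{-1}).\]
Put $\kappa_n:=2$ for $n$ even and $\kappa_n:=2\sqrt2$ for $n$ odd. For $\mu\in\Par_2(n)$ define
\[C_\mu:=\frac{\br{1}}{\kappa_nc_1}\,\pi(t_\mu).\]
This is the generating function of the column of $D^\mu$.

\begin{lemma}\label{lcol}
Let $\mu\in\Par_2(n)$. Then $t_\mu$ is a polynomial in the odd power sums and
\[C_\mu=\sum_{0\leq a<n/2}w_a\,[S((n-a,a),\eps):D^\mu]\,\br{n-2a},\]
where $w_a=1$, except that $w_0=1/2$ when $n$ is odd.
\end{lemma}

\begin{proof}
Let $\varphi^\mu$ be the Brauer character of $D^\mu$. By (T2) and Frobenius' formula, $p_\rho=\sum_{\mu\in\Par_2(n)}\varphi^\mu(\rho)t_\mu$ for every $\rho\in\Par(n)$ with odd parts. The matrix $(\varphi^\mu(\rho))$ is invertible, which gives the first claim.

Since $\pi(p_j)=(\zeta^j+\zeta^{-j})p_j(q,q^{-1})$, Lemma \ref{lSchur} gives
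\[\sum_\mu\varphi^\mu(\rho)\pi(t_\mu)=\sum_\la 2^{(h(\la)+o(\la))/2}\psi^\la(\rho)P_\la(q,q^{-1}).\]
Substitute $\psi^\la=\sum_\mu[S(\la,\eps):D^\mu]\varphi^\mu$, compare the coefficients of $\varphi^\mu$ and use \eqref{eP}. For $\la=(n-a,a)$ the power of 2 is $\kappa_nw_a$.
\end{proof}

\begin{lemma}\label{lSt}
Let $h(\nu)\leq 4$. If $\nu=(\al_1,\al_1,\al_2,\al_2)$ for a partition $\al=(\al_1,\al_2)$, then $t_\nu(x,-x,y,-y)=t_\al(-x^2,-y^2)$. Otherwise $t_\nu(x,-x,y,-y)=0$.
\end{lemma}

\begin{proof}
Take $N\geq|\nu|$ and write characters of $\GL_N$ in the variables $z_1,\ldots,z_N$. In degrees at most $N$ the dual Cauchy identity becomes
\[\prod_{i,j}(1+x_iz_j)=\sum_\mu t_\mu(x_1,x_2,\ldots)\ch L(\mu').\]
By Steinberg's tensor product theorem, replacing each $z_j$ by $z_j^2$ turns $\ch L(\al')$ into $\ch L(2\al')$. So
\[\sum_\mu t_\mu(x,-x,y,-y)\ch L(\mu')=\prod_j(1-x^2z_j^2)(1-y^2z_j^2)=\sum_\al t_\al(-x^2,-y^2)\ch L(2\al').\]
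Now compare the coefficients of $\ch L(\nu')$, noting that the conjugate of $2\al'$ is $(\al_1,\al_1,\al_2,\al_2,\ldots)$.
\end{proof}

In the rest of this section there are four variables. Let $\de:=(3,2,1,0)$, so that $s_\de=\prod_{i<j}(x_i+x_j)$ is the character of the Steinberg module $\mathrm{St}$, of dimension 64. For $J\subseteq\{1,2,3\}$ put $\om_J:=\sum_{j\in J}(1^j)$. Define $f_J:=m_{\om_J}$, with the single exception $f_{\{1,2,3\}}:=m_{(3,2,1)}+2m_{(2,2,1,1)}$. Then $f_\varnothing=1$, $f_{\{j\}}=e_j$, and multiplying out gives
\begin{equation}\label{ef}
\begin{aligned}
e_1e_3&=f_{\{1,3\}}+4e_4,&\qquad e_1e_2&=f_{\{1,2\}}+3e_3,\\
e_2e_3&=f_{\{2,3\}}+3e_1e_4,&\qquad f_{\{1,2\}}e_3&=f_{\{1,2,3\}}+3p_2e_4.
\end{aligned}
\end{equation}

\begin{lemma}\label{lDon}
If $J\subseteq\{1,2,3\}$ and $h(\nu)\leq 4$, then
\[t_{\de+\om_J+2\nu}(x_1,\ldots,x_4)=s_\de\, f_J\cdot t_\nu(x_1^2,\ldots,x_4^2).\]
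\end{lemma}

\begin{proof}
Let $G_1$ be the first Frobenius kernel of $\SL_4$ and $T$ the diagonal torus. Donkin's tensor product theorem (\cite[Proposition 2.1]{d1}, \cite[Lemma II.E.9]{jan}) states that if $T(\de+\om_J)$ is indecomposable over $G_1$, then $T(\de+\om_J+2\nu)$ is the tensor product of $T(\de+\om_J)$ and the Frobenius twist of $T(\nu)$. By (T1) it is therefore enough to find a tilting module $M_J$ with character $s_\de f_J$ which is indecomposable over $G_1$.

For a symmetric polynomial $f=\sum_\al f_\al x^\al$ we have
\[s_\de f=\sum_\al f_\al\,\frac{\det(x_i^{2\de_j+\al_j})}{\det(x_i^{\de_j})}.\]
Each quotient is 0 or $\pm s_\la$, where $\la+\de$ has as many odd entries as $\al$. By the linkage principle, the number of odd entries of $\la+\de$ is constant on blocks. So if $s_\de f$ is the character of a tilting module, then keeping only the monomials of $f$ with a given number of odd exponents yields the character of a direct summand.

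In each identity of \eqref{ef}, the monomials of $f_J$ all have the same number of odd exponents, and those of the other term have two more. The module $\mathrm{St}$ and the exterior powers of the natural module are tilting, and tensor products of tilting modules are tilting. Hence for every $J$ we obtain a tilting module $M_J$ with character $s_\de f_J$, which is a summand of a tensor product with one factor $\mathrm{St}$. In particular $M_J$ is projective over $G_1T$ \cite[II.10.2]{jan}. Its highest weight is $\de+\om_J$.

Put $J^*:=\{4-j:j\in\{1,2,3\}\setminus J\}$. The eight modules $L(\om_{J^*})$ are the simple $G_1$-modules. Let $Q_J$ be the projective cover of $L(\om_{J^*})$ over $G_1$. It lifts to the unique indecomposable projective $G_1T$-module of highest weight $\de+\om_J$ \cite[II.11.3, II.11.6]{jan}, so it is a $G_1$-summand of $M_J$. We have the following values and bounds.
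\[\begin{array}{c|cccccc}
J&\varnothing&\{1\},\{3\}&\{2\}&\{1,3\}&\{1,2\},\{2,3\}&\{1,2,3\}\\ \hline
f_J(1,1,1,1)&1&4&6&12&12&36\\
\dim L(\om_{J^*})\leq&64&20&14&6&4&1
\end{array}\]
The bounds come from Weyl's dimension formula, except for 14, which holds because the adjoint module $\mathfrak{sl}_4$ contains the scalars. The restricted enveloping algebra of $\mathfrak{sl}_4$ has dimension $2^{15}$, so
\begin{align*}
2^{15}&=\sum_J\dim L(\om_{J^*})\dim Q_J\leq\sum_J\dim L(\om_{J^*})\dim M_J\\
&\leq 64\,(64+2\cdot80+84+72+2\cdot48+36)=2^{15}.
\end{align*}
Thus $M_J\cong Q_J$ over $G_1$ for every $J$.
\end{proof}

\section{Proof of Theorems \ref{tA}, \ref{tC} and \ref{tD}}\label{s4}

Let $\mu\in\Par_2(n)$ have at least 3 parts. If $h(\mu)\geq5$, then $C_\mu=0$ by (T1). Otherwise we can write uniquely
\[\mu=\de+\om_J+2\nu+(\mu_4,\mu_4,\mu_4,\mu_4)\]
with $J\subseteq\{1,2,3\}$ and $\nu$ a partition with $\nu_4=0$. Here $j\in J$ if and only if $\mu_j-\mu_{j+1}$ is even. The last summand multiplies the tilting character by a power of $e_4$, and $\pi(e_4)=1$. So Lemma \ref{lDon} gives
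\[\pi(t_\mu)=\pi(s_\de)\,\pi(f_J)\,t_\nu(\zeta^2q^2,-\zeta^2q^2,\zeta^2q^{-2},-\zeta^2q^{-2}).\]

By Lemma \ref{lSt} the last factor vanishes unless $\nu=(r-1,r-1,0,0)$ for some $r\geq1$. This condition says that $\mu_1-\mu_2$ and $\mu_3-\mu_4$ both lie in $\{1,2\}$, that is, $\mu=\dbl(n-b,b)$ with $b=\mu_3+\mu_4$. In view of Lemma \ref{lcol} this proves Theorem \ref{tA}.

Assume now that the condition holds. By Lemma \ref{lSt}, (T3) and \eqref{eg2} the last factor is $t_{(r-1)}(q^4,q^{-4})=\ga_{4r}/\br{4}$. The product formula for $s_\de$ gives $\pi(s_\de)=2c_1^2c_2=2c_1\br{4}/\br{1}$. Therefore
\begin{equation}\label{emain}
C_\mu=\frac{2}{\kappa_n}\,\pi(f_J)\,\ga_{4r}.
\end{equation}

It remains to list the eight values of $\pi(f_J)$. They follow from \eqref{ef} and
\[\pi(e_1)=\pi(e_3)=\sqrt2c_1,\qquad\pi(e_2)=c_2+2,\qquad\pi(e_4)=1,\qquad\pi(p_2)=0.\]
Note that $n\equiv 6+\sum_{j\in J}j\pmod 4$, that $b$ is even if and only if $3\in J$, and that
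\[k:=n-2b=(\mu_1-\mu_2)+2(\mu_2-\mu_3)+(\mu_3-\mu_4).\]
Using \eqref{eg2} and $c_3=c_1c_2-c_1$ in \eqref{emain}, we obtain:
\begin{equation}\label{etab}
\begin{array}{c|c|c|c|c|c}
J&n\bmod 4&b&k&\pi(f_J)&C_\mu\\ \hline
\varnothing&2&\text{odd}&4r&1&\ga_k\\
\{1\}&3&\text{odd}&4r+1&\sqrt2c_1&\ga_k\\
\{3\}&1&\text{even}&4r+1&\sqrt2c_1&\ga_k\\
\{1,3\}&2&\text{even}&4r+2&2c_2&2\ga_k\\
\{1,2\}&1&\text{odd}&4r+3&\sqrt2c_3&\ga_k-\ga_{k-2}\\
\{2,3\}&3&\text{even}&4r+3&\sqrt2c_3&\ga_k-\ga_{k-2}\\
\{2\}&0&\text{odd}&4r+2&c_2+2&\ga_k+2\ga_{k-2}\\
\{1,2,3\}&0&\text{even}&4r+4&2c_1c_3&2c_3\ga_{k-3}
\end{array}
\end{equation}

In every row $C_\mu$ has degree $k<n$, so the factor $w_0$ in Lemma \ref{lcol} plays no role. By \eqref{eg}, the coefficient of $\br{n-2a}$ is $g_{k,a-b}$ in $\ga_k$ and $g_{k-2,a-b-1}$ in $\ga_{k-2}$. Hence the first seven rows give Theorem \ref{tC}.

The last row covers the partitions in Theorem \ref{tD}. Here $\ga_{k-3}=c_1\ga_{4r}$ involves only terms $\br{j}$ with $j\geq3$, and $c_3\br{j}=\br{j+3}+\br{j-3}$. So the coefficient of $\br{n-2a}$ in $C_\mu$ is $2g_{k-3,a-b}+2g_{k-3,a-b-3}$. Since $k-3\equiv1\pmod4$, we have $g_{k-3,m}=0$ for $m\equiv2$ or $3\pmod4$. This proves Theorem \ref{tD}.\qed

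\section{Proof of Theorem \ref{tB}}\label{s5}

Let $\mu=(n-b,b)$ with $k:=n-2b\geq3$, and let $i\in\{0,\ldots,7\}$ be the residue of $n+4b$ modulo 8.

Induction takes projective modules to projective modules. So by (T2), for $\eta\in\Par_2(n-1)$ we have $p_1t_\eta=\sum_{\nu\in\Par_2(n)}y_\nu t_\nu$ with all $y_\nu\geq0$. If $h(\eta)\leq2$, then evaluating at $(q,q^{-1})$ and applying $\pi$ give respectively
\begin{align}
\sum_{h(\nu)\leq2}y_\nu\ga_{\nu_1-\nu_2+1}&=c_1\ga_{\eta_1-\eta_2+1},\label{e2}\\
\sum_\nu y_\nu C_\nu&=\begin{cases}2c_1C_\eta,&n\text{ even},\\ c_1C_\eta,&n\text{ odd}.\end{cases}\label{e4}
\end{align}
The $\ga_\ell$ have distinct degrees, so \eqref{e2} determines $y_\nu$ for $h(\nu)\leq2$. By Lemma \ref{lcol} no cancellation occurs on the left of \eqref{e4}. Hence $\deg C_\nu\leq\deg C_\eta+1$ whenever $y_\nu>0$.

\smallskip
{\bf Step 1:} the terms which can occur. We prove by induction on $n$ that $C_\mu$ involves only the terms $\br{j}$ with $j$ in the last row of the following table.
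\[\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\ \hline
\deg C_\mu\leq&4&5&2&3&2&3&4&3\\
j&2,4&1&2&1&2&3&2&3
\end{array}\]
The last row follows from the middle one by Lemma \ref{lblock} and $j\equiv n\pmod2$, so it is enough to prove the degree bound. For $\mu=(3)$ and $\mu=(4,1)$ the bound is just $\deg C_\mu\leq n$. In all other cases we choose $\eta$ with $y_\mu>0$.

If $k\geq4$, take $\eta=(n-b-1,b)$. The right-hand side of \eqref{e2} has leading term $q^{k+1}$, so $y_\mu=1$. If $k=3$ and $b\geq2$, take $\eta=(n-b+1,b-2)$. The right-hand side of \eqref{e2} is then
\[c_1\ga_7=\br{4}c_2c_1^2=\ga_8+2\ga_6+2\ga_4,\]
so $y_\mu=2$.

In both cases $\eta_1-\eta_2\geq3$, and the residue attached to $\eta$ is $i-1$ modulo 8. Each entry of the middle row is one more than the largest $j$ in the cyclically preceding column. So the bound follows from $\deg C_\mu\leq\deg C_\eta+1$.

\smallskip
{\bf Step 2:} the coefficient of $\br{j}$ for $j\leq3$. Put $q=\zeta$. The four arguments in $\pi$ become $\zeta^2,1,1,-\zeta^2$. As $t_\mu$ is a polynomial in the odd power sums, the first and the last cancel. So by (T3) and \eqref{eg}
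\[\pi(t_\mu)\big|_{q=\zeta}=t_\mu(1,1)=\lim_{q\to1}\frac{\ga_{k+1}}{\br{1}}=2^{d_{k+1}+2}.\]
On the other hand, for $j\equiv n\pmod2$, the value of $\kappa_nc_1\br{j}/\br{1}$ at $q=\zeta$ is 4 if $j\in\{1,2,3\}$ and 0 if $j=4$. Step 1 allows exactly one $j\leq3$, and therefore the coefficient of this $\br{j}$ in $C_\mu$ is $2^{d_{k+1}}$.

\smallskip
{\bf Step 3:} the coefficient of $\br{4}$. Let $i=0$, so that $4\mid n$ and $k\geq4$ is even. Take $\eta=(n-b-1,b)$. By Step 1, $C_\eta$ is a multiple of $\br{3}$, so the right-hand side of \eqref{e4} is a multiple of $\br{4}+\br{2}$.

Since $c_1\ga_k=\ga_{k+1}$, equation \eqref{e2} shows that $y_\mu=1$ and that $y_\nu=0$ for every other $\nu$ with at most 2 parts. If $h(\nu)\geq3$, then by Section \ref{s4} either $C_\nu=0$ or $C_\nu$ is given by one of the last two rows of \eqref{etab} and has degree at least 6. In the second case $y_\nu=0$ by \eqref{e4}. Thus $C_\mu=2c_1C_\eta$, and $\br{4}$ and $\br{2}$ have the same coefficient in $C_\mu$.

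\smallskip
For odd $n$ the term $\br{n}$ does not occur in $C_\mu$, by Step 1. So by Lemma \ref{lcol} the coefficients just found are the decomposition numbers, and Theorem \ref{tB} follows.\qed

\appendix

\section{Examples}\label{app}

The smallest partition covered by Theorem \ref{tD} is $\dbl(10,2)=(6,4,2)$. The last row of \eqref{etab} gives
\[C_{(6,4,2)}=2c_3\ga_5=2\br{8}+2\br{6}+2\br{2}.\]
So $D^{(6,4,2)}$ occurs twice in each of $S((10,2),0)$, $S((9,3),0)$ and $S((7,5),0)$, in agreement with the matrix for $n=12$ in \cite[Appendix A]{m1}.

The first column in which \cite{m1} gives only bounds for some entries is that of $\dbl(18,2)=(10,8,2)$. Here $\ga_{13}=\br{13}+\br{11}+\br{5}+\br{3}$, so
\[C_{(10,8,2)}=2c_3\ga_{13}=2\br{16}+2\br{14}+2\br{10}+4\br{8}+2\br{6}+2\br{2}.\]
The column is therefore as follows, with the new entries in bold.
\[\begin{array}{c|cccccccccc}
a&0&1&2&3&4&5&6&7&8&9\\ \hline
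{[S((20-a,a),\eps):D^{(10,8,2)}]}&0&0&2&2&0&\mathbf{2}&\mathbf{4}&\mathbf{2}&0&2
\end{array}\]

\end{document}
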